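\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand\op[1]{\operatorname{#1}}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\we{\wedge}
\newcommand\vp{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\newcommand\A{\mathbb{A}}
\newcommand\F{\mathbb{F}}
\newcommand\B{\mathfrak{B}}
\newcommand\I{\mathcal{I}}
\newcommand\C{\mathcal{C}}
\newcommand\Hh{\mathcal{H}}
\newcommand\N{\mathcal{N}}
\newcommand\U{\mathcal{U}}
\newcommand\SD{\mathcal{SD}}
\newcommand\so{\mathfrak{so}}

\begin{document}

\title[Separation of all self-dual structures]{Differential invariants separating\\ all self-dual conformal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

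\begin{abstract}
We prove a Lie--Tresse theorem without genericity assumptions for Riemannian self-dual conformal structures. On the jets whose Weyl tensor vanishes to order at most $m$, finitely many scalar differential invariants and one invariant Laplacian generate an algebra that separates all orbits of the diffeomorphism pseudogroup. Since $m$ is arbitrary, every germ is recognized from the values of invariants at one point. We also find the Poincar\'e function for every order of vanishing and every isotropy type. The separation theorem fails for invariant derivations, for rational invariants, and in neutral signature.
\end{abstract}

\maketitle

\section*{Introduction}

Self-dual conformal structures are the four-dimensional geometries to which twistor theory applies \cite{AHS}, and many integrable equations are reductions of the one that defines them. On an oriented Riemannian 4-manifold the Weyl tensor has two conformally invariant halves, $W=W_++W_-$, and $[g]$ is self-dual when $W_-=0$. The local recognition problem asks when two such structures are related by an element of the pseudogroup $G$ of orientation preserving local diffeomorphisms.

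Kruglikov and Schneider \cite{KS1} solved this problem in general position. They proved that finitely many differential invariants and invariant derivations generate an algebra separating \emph{generic} $G$-orbits in the space $\SD_c^\infty$ of infinite jets, and they counted the invariants on the generic stratum. Their solution needs $W\ne0$ and four functionally independent invariants. It therefore omits the zeros of the Weyl tensor, the structures with a continuous symmetry, and the fixed points of discrete symmetries.

The general theory has the same limitation. The global Lie--Tresse theorem \cite{KL} removes a Zariski closed singular set, and the recent finiteness theorem for relative invariants \cite{KS2} inverts finitely many of them. The solution of Arnold's problem on rationality of Poincar\'e functions in \cite{K2} discards a set of infinite codimension.

In this paper no jet is discarded. Let $\Sigma_m\subset\SD_c^\infty$ consist of the jets for which $W$ vanishes at the base point to order exactly $m$, and put $\U_m=\Sigma_0\cup\dots\cup\Sigma_m$. These open sets exhaust the complement of the flat orbit. Our main result, Theorem \ref{Main}, is that finitely many invariants and one invariant operator of second order, all nonsingular on $\U_m$, generate an algebra separating \emph{all} orbits in $\U_m$. The number of generators does not depend on $m$.

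There are two obstacles. The first is that a singular jet has no invariant frame, and invariant derivations may all vanish there. This happens already for metrics. The infinite family of all curvature invariants is known to separate jets of Riemannian metrics \cite{GNS}. Finitely many are known to control locally homogeneous metrics \cite{PTV} and the cohomogeneity \cite{CO}, by arguments going back to Cartan and Singer \cite{Si}. We run their stabilization argument at the generic point of a formal germ, and use powers of the Laplacian to return to the base point. This gives a finiteness theorem for all Riemannian metrics (Theorem \ref{Metric}). Algebras closed under the Laplacian were studied for another purpose in \cite{MR}.

The second obstacle is that the usual representative $|W|\,g$ of the conformal class \cite{K1,KS1,SR} degenerates at the zeros of $W$. Polynomial conformal invariants can be produced by ambient metrics \cite{FG,GH} or by tractor calculus \cite{BEG,Go}. We show that one explicit tractor invariant is positive on all of $\Sigma_m$, and obtain from it a canonical metric across these zeros.

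The same invariant gives a normal form with compact residual group. From it we compute the Poincar\'e function of every stratum (Theorems \ref{Count} and \ref{Iso}); the count in \cite{KS1} is the case of $\Sigma_0$. The last section shows that the form of the main theorem is forced. In particular, its neutral signature analogue is false, and until that section all structures are Riemannian.

\section{Scalar invariants of arbitrary jets}\label{S1}

Since diffeomorphisms act transitively on points, we work with jets at $0\in\R^n$, that is, with formal metrics and formal diffeomorphisms. Let $\K$ be the fraction field of $\R[[x_1,\dots,x_n]]$. A sum of squares of nonzero elements of $\K$ is nonzero. Hence vectors over $\K$ are linearly dependent if and only if their Gram determinant vanishes.

We use the following standard facts about a representation $V$ of a compact Lie group with Lie algebra $\mathfrak k$, see \cite{Br,PV}. The polynomial invariants form a finitely generated algebra that separates orbits. The covariants, meaning equivariant polynomial maps $V\to E$, form a finitely generated module over it. If $H$ is the stabilizer of $z\in V$, then their values at $z$ fill the fixed space $E^H$. The stabilizers of points near $z$ are conjugate to subgroups of $H$. The points with stabilizer conjugate to $H$ form a submanifold, whose tangent space at $z$ is $\mathfrak k\cdot z+V^H$.

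\subsection{Riemannian metrics: invariants}

Let $n\ge2$. In an orthonormal frame $e_1,\dots,e_n$ of a formal metric $g$, the collection $\rho_l=(R,\nabla R,\dots,\nabla^lR)$ is a power series with values in $V_l=\bigoplus_{j\le l}(\R^n)^{\ot(j+4)}$. Denote by $\I_l$ the algebra of $O(n)$-invariant polynomials on $V_l$, and by $\C_l(E)$ the module of covariants $V_l\to E$. We call these invariants and covariants of \emph{level} $l$. A covariant $\tau$ defines a tensor field $\tau(g)=\tau(\rho_l)$, and $\nabla$ raises the level by one. In particular, the Laplacian $\Delta=\op{Tr}\nabla^2$ acts on $\I=\bigcup_l\I_l$.

The values of $\I$ at $0$ determine the jet of $g$ up to equivalence \cite{GNS}. Indeed, they determine every $\rho_l(0)$ up to $O(n)$, by compactness one element of $O(n)$ serves for all $l$, and the tensors $\nabla^jR(0)$ give the Taylor series of $g$ in normal coordinates.

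Put $L=n\binom n2+n+1$ and fix generators $I_1,\dots,I_N$ of $\I_L$. Let $\B\subset\I$ be the smallest subalgebra that contains $I_1,\dots,I_N$ and is closed under $\Delta$.

\begin{theorem}\label{Metric}
Two infinite jets of Riemannian metrics are equivalent if and only if every element of $\B$ takes the same value on them.
\end{theorem}

We need two lemmas. The first is a form of l'H\^opital's rule.

\begin{lem}\label{Hop}
Let $u\ne0$ be a power series vanishing to order exactly $k$. Then $k$ is the least integer with $\Delta^k(u^2)(0)\ne0$, and every power series $Q$ satisfies
$$
Q(0)=\frac{\Delta^k(Qu^2)(0)}{\Delta^k(u^2)(0)}.
$$
\end{lem}

\begin{proof}
Take coordinates in which $g(0)$ is Euclidean, and let $v$ vanish to order at least $2k$. Then $\Delta^jv(0)=0$ for $j<k$, and $\Delta^kv(0)$ is the $k$-th power of the flat Laplacian applied to the part of $v$ of degree $2k$. This number is a positive constant times the mean of that part over the unit sphere. Apply this to $v=u^2$ and $v=Qu^2$.
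\end{proof}

For a fixed $g$, write $\K\C_l(E)$ for the $\K$-span of the fields $\tau(g)$, $\tau\in\C_l(E)$, and $\K\,d\I_l$ for the $\K$-span of the forms $du(g)$, $u\in\I_l$. We omit $E$ when it is clear.

\begin{lem}\label{Stab}
For every formal metric there is $l<L$ such that
$$
\nabla^{l+1}R\in\K\C_l\qquad\text{and}\qquad \K\,d\I_{l+1}=\K\,d\I_l .
$$
\end{lem}

\begin{proof}
Let $E=\R^n\ot\so(n)$. The sequences $\dim\K\C_l(E)$ and $\dim\K\,d\I_l$ do not decrease, and their sum is at most $L-1$. So for some $l<L$ neither changes from $l$ to $l+1$. This gives the second claim. It also gives $\K\C_{l+1}(\R^n)=\K\C_l(\R^n)$, because $\R^n$ is a direct summand of $E$.

Write $V=V_l$, $\rho=\rho_l$, and let $\tau_1,\dots,\tau_s$ generate $\C_l(V)$. For $z\in V$ define
$$
B(z):\so(n)\oplus\R^s\to V,\qquad (\xi,c)\mapsto\xi\cdot z+\sum c_i\tau_i(z).
$$
Its image is the tangent space at $z$ to the submanifold of points having the same orbit type as $z$. We claim that
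\begin{equation}\label{tang}
\nabla_{e_j}\rho\in\op{Im}B(\rho)\quad\text{over }\K,\qquad j=1,\dots,n.
\end{equation}

The ideal $\mathfrak p\subset\R[V]$ of polynomials vanishing on $\rho$ is prime and real, since $\R[V]/\mathfrak p$ embeds in $\K$. By the real Nullstellensatz \cite{BCR}, it is the ideal of an irreducible real algebraic set $Z$, and evaluation at $\rho$ embeds the function field $\R(Z)$ in $\K$. Let $A(z)$ be the Jacobi matrix of a set of generators of $\mathfrak p$.

Among the nonsingular points of $Z$ choose one whose stabilizer has the least dimension and, subject to this, the least number of components. On a neighborhood $\Omega\subset Z$ of this point the orbit type is constant, so
$$
\op{Ker}A(z)=T_zZ\subset\op{Im}B(z),\qquad z\in\Omega.
$$
As $\Omega$ is Zariski dense in $Z$, the inclusion $\op{Ker}A\subset\op{Im}B$ holds over $\R(Z)$, and hence over $\K$. Differentiating the identities $p(\rho)=0$, $p\in\mathfrak p$, gives $e_j(\rho)\in\op{Ker}A(\rho)$. Finally, $\nabla_{e_j}\rho-e_j(\rho)\in\so(n,\K)\cdot\rho$. This proves \eqref{tang}.

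Thus the linear system $\mathbf By=\nabla\rho$, with $\mathbf B=1\ot B(\rho)$, is solvable over $\K$. Since the inner products are anisotropic over $\K$, the operator $\mathbf B^*\mathbf B$ is invertible on $\op{Im}\mathbf B^*$. So there is a solution $y=q(\mathbf B^*\mathbf B)\mathbf B^*\nabla\rho$ with $q\in\K[t]$. This $y$ is a $\K$-linear combination of covariants of level $l+1$ with values in $E\oplus(\R^n)^{\oplus s}$. By the choice of $l$ it lies in $\K\C_l$. Then $\nabla\rho=\mathbf By$ lies in $\K\C_l$, and so does its component $\nabla^{l+1}R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Metric}]
Suppose that all elements of $\B$ have the same values at $0$ for $g$ and $g'$. For a covariant $\tau$ write $\bar\tau=(\tau(g),\tau(g'))$; all operations on such pairs are componentwise. By Lemma \ref{Hop}, for $u\in\B$ the series $u(g)$ and $u(g')$ have the same order of vanishing. In particular, one is zero if and only if the other is. Therefore the fractions $\bar v/\bar u$, with $u,v\in\B$ and $\bar u\ne0$, form a \emph{field} $\A\subset\K\times\K$.

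Gram determinants now transfer linear relations from $g$ to $g'$:
\begin{itemize}
\item[$(*)$] Let $\tau_1,\dots,\tau_r,\tau$ be covariants whose inner products all lie in $\B$. Suppose that the $\tau_i(g)$ are independent over $\K$ and that $\tau(g)$ is in their span. Then the same holds for $g'$, and $\bar\tau=\sum c_i\bar\tau_i$, where the $c_i\in\A$ are expressed through the inner products by Cramer's rule.
\end{itemize}
This applies to covariants of level at most $L$. It also applies to differentials of elements of $\B$, because
\begin{equation}\label{carre}
2\langle du,dv\rangle=\Delta(uv)-u\Delta v-v\Delta u .
\end{equation}

Take $l$ from Lemma \ref{Stab} for the metric $g$. Choose $u_1,\dots,u_r\in\I_l$ whose differentials form a basis of $\K\,d\I_l$, and put
$$
\F=\{c\in\A:\ dc\we d\bar u_1\we\dots\we d\bar u_r=0\}.
$$
This is a subfield of $\A$. By Lemma \ref{Stab} and $(*)$ it contains $\bar u$ for all $u\in\I_{l+1}$.

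If $c\in\F$, then $dc=\sum c_i\,d\bar u_i$ with $c_i\in\K\times\K$. By \eqref{carre} and the quotient rule $\langle dc,d\bar u_j\rangle\in\A$, so $c_i\in\A$ by Cramer's rule. Multiplying the identity $\sum dc_j\we d\bar u_j=0$ by all $d\bar u_j$ with $j\ne i$, we get $c_i\in\F$.

Let $\mathcal M$ consist of the $\F$-linear combinations of pairs $\bar\tau$ with $\tau$ of level $l$ (and of any tensor type). By Lemma \ref{Stab} and $(*)$, the pair $\overline{\nabla^{l+1}R}$ is in $\mathcal M$. Substituting its expansion into a covariant of level $l+1$, we see that all such covariants give elements of $\mathcal M$. For $c\in\F$ and $\tau$ of level $l$ it follows that
$$
\nabla(c\bar\tau)=\sum c_i\,d\bar u_i\ot\bar\tau+c\,\nabla\bar\tau\in\mathcal M .
$$
So $\mathcal M$ is closed under $\nabla$ and contains all $\overline{\nabla^jR}$. By substitution again, it contains $\bar Q$ for every $Q\in\I$. The scalars in $\mathcal M$ belong to $\F\subset\A$.

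Thus for each $Q\in\I$ there are $u,v\in\B$ with $\bar u\ne0$ such that $Qu=v$ holds for both metrics. If $k$ is the common order of vanishing of $u(g)$ and $u(g')$, Lemma \ref{Hop} gives
$$
Q(0)=\frac{\Delta^k(uv)(0)}{\Delta^k(u^2)(0)}
$$
for both metrics. The numerator and the denominator are values of elements of $\B$. Hence all of $\I$ takes the same values on the two jets, and they are equivalent. The converse is clear.
\end{proof}

\subsection{Conformal structures: a canonical metric}

An invariant $F\in\I$ is a \emph{relative invariant of weight $w$} if $F(e^{2\vp}g)=e^{w\vp}F(g)$ for all functions $\vp$. For example, $|W|^2$ has weight $-4$.

We recall the tractor calculus of \cite{BEG}, for $n\ge3$. A metric in the conformal class and an orthonormal frame give a frame $Y,Z_i,X$ of the tractor bundle. The only nonzero inner products are $\langle X,Y\rangle=1$ and $\langle Z_i,Z_i\rangle=1$. The tractor connection, coupled with the Levi-Civita connection, is
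\begin{equation}\label{conn}
\nabla_iX=Z_i,\qquad\nabla_iZ_j=-\mathsf P_{ij}X-\delta_{ij}Y,\qquad\nabla_iY=\mathsf P_{ij}Z_j,
\end{equation}
where $\mathsf P$ is the Schouten tensor and repeated indices are summed. For a tractor tensor $f$ of weight $w$ put $c=n+2w-2$ and
$$
Df=cw\,Y\ot f+c\,Z_i\ot\nabla_if-X\ot(\Delta+w\op{Tr}\mathsf P)f .
$$
This is a tractor tensor of weight $w-1$. The inner product and the operator $D$ are conformally invariant. The next lemma is a curved form of the positivity known in conformal field theory as the unitarity bound for scalar fields.

\begin{lem}\label{Pos}
Let $f$ be a scalar density of weight $w<1-n/2$ that vanishes at $0$ to order exactly $d$. Then $\langle D^df,D^df\rangle>0$ at $0$.
\end{lem}

\begin{proof}
Expand $D^kf$ in words in $X,Y,Z_i$. For a word let $b$ be the number of letters $X$ minus the number of letters $Y$. By \eqref{conn} and induction on $k$, the coefficient of the word is a sum of contractions of
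$$
\nabla^{i_1}\mathsf P\ot\dots\ot\nabla^{i_s}\mathsf P\ot\nabla^jf,\qquad j+\textstyle\sum_t(i_t+2)=k+b,
$$
with universal constant coefficients.

Take $k=d$ and evaluate at $0$. The words with $b<0$ drop out. The part $\Theta$ with $b=0$ contains no curvature. So $\Theta$ equals $D^df_d(0)$ computed in flat space, where $f_d$ is the leading homogeneous part of $f$. The inner product pairs $b$ with $-b$, so the number in question is $\langle\Theta,\Theta\rangle$.

In flat space the tractors $Y$, $Z_i+x_iY$ and $X-x_iZ_i-\frac12|x|^2Y$ form a parallel frame. Contracting $D$ with them gives the operators
$$
D_-=-\Delta,\qquad D_i=c\,\p_i-x_i\Delta,\qquad D_+=c\,(w-x_j\p_j)+\tfrac12|x|^2\Delta .
$$
The components of $D^df_d$ are compositions of these, with $w$ decreasing by $1$ and $c$ by $2$ at each step. With this convention one checks directly that $D_-D_i=D_iD_-$. The commutator of two $D$'s is an $\so(n+1,1)$-equivariant map on the irreducible module $\Lambda^2\R^{n+1,1}$. It has a nonzero kernel, so it vanishes. Thus $\Theta$ is symmetric.

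A symmetric tensor with $b=0$ is a polynomial in $XY$ and the $Z_i$. It is therefore fixed by the involution $\theta$ that exchanges $X$ and $Y$ and fixes the $Z_i$. The form $\langle\cdot,\theta\,\cdot\rangle$ is positive definite, so it remains to show that $\Theta\ne0$.

All the values of $c$ and $w$ that occur are negative. Let $j$ be the largest integer with $\Delta^jf_d\ne0$. Then $D_-^jf_d$ is a nonzero harmonic polynomial of degree $d-2j$. On harmonic polynomials $D_i=c\,\p_i$, so suitable $d-2j$ of these operators turn it into a nonzero constant. Each of $j$ further applications of $D_+$ multiplies this constant by a number $cw\ne0$. We have used $d$ operators and obtained a nonzero component of $\Theta$.
\end{proof}

Now let $n=4$. Define
$$
F_j=\bigl\langle D^{2j}|W|^2,\,D^{2j}|W|^2\bigr\rangle,\qquad j\ge0 .
$$
This is a relative invariant of weight $-4(j+2)$ and of order at most $4j+2$. On $\Sigma_j$ the density $|W|^2$ vanishes to order exactly $2j$, so $F_j>0$ there by Lemma \ref{Pos}. Fix $m$, let $\nu=(m+2)!$, and put
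\begin{equation}\label{ghat}
\Phi=\sum_{j=0}^mF_j^{\,2\nu/(j+2)},\qquad \hat g=\Phi^{1/(4\nu)}\,g .
\end{equation}
The exponents in the sum are even integers, and every term has weight $-8\nu$. Hence $\Phi>0$ on $\U_m$, and there $\hat g$ is a Riemannian metric that depends only on $[g]$. For $m=0$ it is $|W|\,g$.

\subsection{Self-dual conformal structures: invariants}

Let $I_1,\dots,I_N$ be the generators of Theorem \ref{Metric} for $n=4$, where $L=29$. Put $\hat I_i=I_i(\hat g)$ and let $\hat\Delta$ be the Laplacian of $\hat g$. These are conformally invariant, algebraic in the jet variables, and nonsingular on $\U_m$. The order of $\hat I_i$ is at most $4m+33$; we have not tried to optimize this bound. Denote by $\B_m$ the smallest algebra that contains the $\hat I_i$ and is closed under $\hat\Delta$.

\begin{theorem}\label{Main}
For every $m\ge0$ the algebra $\B_m$, generated by the invariants $\hat I_1,\dots,\hat I_N$ and the operator $\hat\Delta$, separates all $G$-orbits in $\U_m$.

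Moreover, a germ of a self-dual conformal structure is either conformally flat or has its jet in some $\U_m$. Two germs with jets in $\U_m$ are equivalent if and only if all elements of $\B_m$ take the same values at their base points.
\end{theorem}

\begin{proof}
The elements of $\B_m$ are the functions $u(\hat g)$, $u\in\B$. If they agree on the jets of $[g]$ and $[g']$, Theorem \ref{Metric} gives a formal isometry between $\hat g$ and $\hat g'$. It is conformal. It preserves orientation, because $W=W_+$ is a nonzero series for both structures. By Borel's lemma it is the jet of an element of $G$.

It is a standard consequence of the twistor construction \cite{AHS} that a smooth self-dual conformal structure is real-analytic in suitable coordinates. So if $W$ vanishes to infinite order, the germ is flat. Otherwise the jet lies in some $\U_m$, and $\hat g$ is analytic. A formal isometry of analytic metrics converges, since it is linear in normal coordinates.
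\end{proof}

The radical in \eqref{ghat} can be traded for an overall scale.

\begin{cor}\label{Poly}
The jets of self-dual structures $[g]$ and $[g']$ are equivalent if and only if there is $\lambda>0$ such that $F(g')(0)=\lambda^wF(g)(0)$ for all $w$ and all polynomial relative invariants $F$ of weight $w$.
\end{cor}

\begin{proof}
Necessity is clear. Conversely, by Lemma \ref{Pos} the $F_j$ all vanish at $0$ exactly when $W=0$ as a series, and such jets form one orbit (see \S\ref{SNF}). Otherwise both jets lie in some $\U_m$.

Let $u\in\I$ be homogeneous under constant rescalings of the metric. By the formulae for a conformal change, $u(\hat g)=\Phi^{-t}F$ for some $F\in\I$ and a rational number $t$. This $F$ is a relative invariant of weight $-8\nu t$ where $\Phi>0$, and hence everywhere, being a polynomial. So $u(\hat g)(0)=u(\hat g')(0)$, and Theorem \ref{Main} applies.
\end{proof}

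\begin{rk}
Self-duality was used in Theorem \ref{Main} only for orientation and analyticity. The same proof separates, up to arbitrary diffeomorphisms, all jets of Riemannian conformal structures in dimension $n\ge4$ whose Weyl tensor vanishes to order at most $m$. One replaces $|W|^2$ by $|W|^{2n}$ and $D^{2j}$ by $D^{2nj}$, and adjusts the exponents in \eqref{ghat}. For $n=3$ one starts from the squared norm of the Cotton tensor.
\end{rk}

\section{Normal forms and stabilizers of non-flat jets}\label{S2}

We first construct a formal normal form with the usual residual freedom, the stabilizer of a point in the M\"obius group; compare the jet isomorphism theorem in \cite{FG}. Then we use $F_m$ to reduce this freedom to $SO(4)$.

\subsection{The linearized equation}

Let $T=\R^4$. Denote by $(p,q)$ the representation $S^p\mathbb C^2\ot S^q\mathbb C^2$ of $Sp(1)_+\times Sp(1)_-$, and its real form when $p+q$ is even. Thus $T=(1,1)$, and $W_+$, $W_-$ take values in $(4,0)$, $(0,4)$.

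Let $\mathcal P_k=S^kT^*\ot(2,2)$ be the space of trace-free symmetric matrices whose entries are homogeneous polynomials of degree $k$. The flat conformal Killing operator and the linearizations of $W_\pm$ give a sequence
$$
S^{k+1}T^*\ot T\stackrel{\zeta_k}\longrightarrow\mathcal P_k\xrightarrow{(w_+,w_-)}S^{k-2}T^*\ot\bigl((4,0)\oplus(0,4)\bigr),
$$
which is exact in the middle \cite{GG}. By Liouville's theorem $\zeta_k$ is injective for $k\ge2$. The map $\zeta_1$ is onto, and its kernel consists of the fields
$$
\xi_b=2\langle b,x\rangle x-|x|^2b,\qquad b\in T.
$$

For $k\ge2$ fix $SO(4)$-invariant splittings
$$
\op{Ker}w_-=\op{Im}\zeta_k\oplus\Hh_k,\qquad \mathcal P_k=\op{Ker}w_-\oplus\mathcal Q_k .
$$
By exactness, $w_+$ is injective on $\Hh_k$.

\begin{lem}\label{Rep}
The map $w_-$ is onto $S^{k-2}T^*\ot(0,4)$. We have $\Hh_2=(4,0)$, $\Hh_3=(5,1)\oplus(3,1)$ and
$$
\Hh_k=(k+2,k-2)\oplus(k,k-2)\oplus(k,k-4)\quad\text{for }k\ge4 .
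$$
In all cases $\dim\Hh_k=3k^2-7$.
\end{lem}

\begin{proof}
The symbol of $w_-$ at a nonzero real covector identifies the two spin spaces and then symmetrizes, $S^2\mathbb C^2\ot S^2\mathbb C^2\to S^4\mathbb C^2$. So it is onto. The transpose of $w_-$ is multiplication of polynomials by the transposed symbol, and is therefore injective. This proves the first claim.

It follows that for $k\ge2$ the character of $\Hh_k$ is
\begin{equation}\label{chi}
\chi_k=S^kT\cdot(2,2)-S^{k-2}T\cdot(0,4)-S^{k+1}T\cdot(1,1).
\end{equation}
The same expression gives
$$
\chi_{-1}=\chi_1=-(1,1),\qquad\chi_0=-(0,0)-(2,0)-(0,2).
$$
Adopt the conventions $(p,-1)=0$ and $(p,-q-2)=-(p,q)$. From $S^kT-S^{k-2}T=(k,k)$ and the Clebsch--Gordan rule we get, for $k\ge2$,
$$
\chi_k-\chi_{k-2}=(k+2,k-2)+(k,k-2)-(k-2,k-4)-(k-2,k-6).
$$
The expression $(k+2,k-2)+(k,k-2)+(k,k-4)$ satisfies this recursion and equals $\chi_k$ for $k=0,1$. The lemma follows.
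\end{proof}

\subsection{A normal form}\label{SNF}

After a linear change of coordinates, a formal conformal structure has a unique representative $g=e^h$ with $h=\sum_{k\ge1}h_k$, $h_k\in\mathcal P_k$. Note that $\det g=1$. The group $SO(4)\times\R_+$ acts on such series, and the dilation by $\lambda$ multiplies $h_k$ by $\lambda^k$.

A transformation $x\mapsto x+\xi$, with $\xi$ homogeneous of degree $k+1$, adds $\zeta_k(\xi)$ to $h_k$ and keeps the lower terms. So we can achieve $h_1=0$ and
$$
h_k=u_k+c_k,\qquad u_k\in\Hh_k,\quad c_k\in\mathcal Q_k\qquad(k\ge2).
$$
In the orthonormal frame given by $e^{-h/2}$, the part of $W_-$ of degree $k-2$ is $w_-(c_k)$ plus a polynomial in the lower terms. By Lemma \ref{Rep}, self-duality determines the $c_k$ recursively and imposes no condition on $u=(u_2,u_3,\dots)$.

Denote the resulting metric by $g_u$. Every self-dual jet is equivalent to some $[g_u]$, and the map $u\mapsto g_u$ commutes with $SO(4)\times\R_+$. If $u_\mu$ is the first nonzero component of $u$, then the leading term of $W$ is $w_+(u_\mu)\ne0$. Hence $[g_u]\in\Sigma_m$ exactly when
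$$
\mu=m+2,
$$
and the jets with $W=0$ form the single orbit of the flat structure $u=0$. We keep the notation $\mu=m+2$ from now on.

Suppose that $\vp^*[g_u]=[g_{u'}]$. Since $h_1=0$ for both structures, the 2-jet of $\vp$ is $A(x+\xi_b)$ with $A\in SO(4)\times\R_+$ and $b\in T$. Conversely, given $u$, each such 2-jet extends to a $\vp$ that takes $[g_u]$ to a normal form.

If $b=0$, then $\vp=A$. Indeed, composing with $A^{-1}$ we may assume that $A=1$. A first nonzero term $\xi$ of $\vp-\op{id}$, of degree $k+1\ge3$, would give
$$
0\ne\zeta_k(\xi)\in\op{Im}\zeta_k\cap(\Hh_k\oplus\mathcal Q_k)=0 .
$$

\subsection{Stabilizers}

Let $F=F_m$. Comparing determinants, we find $\vp^*g_u=(\det d\vp)^{1/2}g_{u'}$. Since $F$ has weight $-4\mu$, this gives
$$
F(g_{u'})=(\det d\vp)^{\mu}\,F(g_u)\circ\vp .
$$
We have $\op{div}\xi_b=8\langle b,x\rangle$ and $F>0$ on $\Sigma_m$. So at the origin, on $\Sigma_m$,
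\begin{equation}\label{law}
\begin{aligned}
F(g_{u'})&=(\det A)^\mu F(g_u),\\
d\log F(g_{u'})&=A^*d\log F(g_u)+8\mu\,b .
\end{aligned}
\end{equation}

The quantities $F(g_u)(0)$ and $dF(g_u)(0)$ are polynomials in $u$. If $u_k$ is given weight $k$, they have weights $4\mu$ and $4\mu+1$. Each of their monomials has at least four factors, because $F$ is quadratic in $|W|^2$. Since $5\mu>4\mu+1$, on $\Sigma_m$ they reduce to
$$
F(g_u)(0)=\phi(u_\mu),\qquad dF(g_u)(0)=\psi(u_\mu)\,u_{\mu+1}.
$$
Here $\phi$ is a quartic form on $\Hh_\mu$, positive off zero, and $\psi(u_\mu):\Hh_{\mu+1}\to T^*$ is linear and depends cubically on $u_\mu$.

For every $\vp$ we have $u'_\mu=A^*u_\mu$, because the leading term of $W$ transforms as a tensor and $w_+$ is injective on $\Hh_\mu$. Taking $A=1$ and varying $b$ in \eqref{law}, we see that $\psi(u_\mu)$ is onto whenever $u_\mu\ne0$. Define
$$
\N_m=\{u:\ u_k=0\text{ for }k<\mu,\quad\phi(u_\mu)=1,\quad\psi(u_\mu)\,u_{\mu+1}=0\}.
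$$
For $k\ge\mu$, the set $\N^k_m$ of truncations $(u_\mu,\dots,u_k)$ is an $SO(4)$-equivariant vector bundle over the sphere $\{\phi=1\}$.

\begin{theorem}\label{NF}
The map $u\mapsto[g_u]$ identifies $\N_m/SO(4)$ with $\Sigma_m/G$. For $u\in\N_m$, the stabilizer of $[g_u]$ among formal diffeomorphisms is the stabilizer of $u$ in $SO(4)$. For every $k\ge\mu$, the orbits of the $k$-jets of elements of $\Sigma_m$ are in bijection with $\N_m^k/SO(4)$.
\end{theorem}

\begin{proof}
By \eqref{law}, a dilation and a choice of $b$ bring any normal form in $\Sigma_m$ into $\N_m$. If $u$ and $u'$ are both in $\N_m$, then \eqref{law} forces $\det A=1$ and $b=0$, so $\vp=A\in SO(4)$. This proves the first two claims.

Now let $u,u'\in\N_m$, and let $\vp$ identify only the $k$-jets of the two structures. Correcting $\vp$ in degrees above $k+1$, we get $\vp^*[g_u]=[g_{u''}]$ with $u''_j=u'_j$ for $j\le k$. If $k>\mu$, then $u''\in\N_m$ and so $\vp\in SO(4)$. If $k=\mu$, then $\det A=1$ by \eqref{law}, and $u'_\mu=A^*u_\mu$.
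\end{proof}

\section{Hilbert polynomial and Poincar\'e function for the strata}\label{S3}

For a $G$-invariant stratum in $\SD_c^\infty$, let $s_k$ be the dimension of the space of orbits of its $k$-jets. This is the number of independent invariants of order at most $k$ on the stratum. The Hilbert function is $H(k)=s_k-s_{k-1}$, and the Poincar\'e function is $P(z)=\sum H(k)z^k$.

\subsection{Counting invariants at the zeros of the Weyl tensor}

\begin{theorem}\label{Count}
Let $m\ge1$ and $\mu=m+2$. The Hilbert function of $\Sigma_m$ is
$$
H_m(k)=\begin{cases}
0&\text{for }k<\mu,\\
3k^2-14&\text{for }k=\mu,\\
3k^2-11&\text{for }k=\mu+1,\\
3k^2-7&\text{for }k>\mu+1,
\end{cases}
$$
and its Poincar\'e function is
$$
P_m(z)=z^\mu\left(\frac{3\mu^2-7}{1-z}+\frac{6\mu z}{(1-z)^2}+\frac{3z(1+z)}{(1-z)^3}-7-4z\right).
$$
\end{theorem}

\begin{proof}
We first show that the generic stabilizer of $SO(4)$ on $\Hh_\mu$ is finite for $\mu\ge3$. Otherwise, by the principal orbit theorem, there is a circle $S$ for which $SO(4)\cdot\Hh_\mu^S$ is dense. A maximal torus containing $S$ preserves $\Hh_\mu^S$, so this subspace has codimension at most $6-2=4$. But if $p,q\ge1$, at most half of the weights of $(p,q)$ vanish on $S$. The summand $(\mu+2,\mu-2)$ has dimension at least $12$, so the codimension is at least $6$, a contradiction.

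Hence $s_k=\dim\N_m^k-6$ for $k\ge\mu$, by Theorem \ref{NF}. By Lemma \ref{Rep}, $\dim\N_m^k$ equals $\sum_{j=\mu}^k(3j^2-7)$ minus $1$ if $k=\mu$, and minus $5$ if $k>\mu$. Both formulae follow.
\end{proof}

For $m=0$ the group $Sp(1)_-$ acts trivially on $\Hh_2$ and freely on $\Hh_3\setminus0$. So $7+4z$ has to be replaced by $4+7z$, and we recover the function $z^2(1+10z+5z^2-17z^3+7z^4)/(1-z)^3$ of \cite{KS1}. The first values are as follows.

\begin{center}
\begin{tabular}{|l||r|r|r|r|r|r|}
\hline
$k$&2&3&4&5&6&7\\\hline\hline
$H_0(k)$&1&13&41&68&101&140\\\hline
$H_1(k)$&0&13&37&68&101&140\\\hline
$H_2(k)$&0&0&34&64&101&140\\\hline
$H_3(k)$&0&0&0&61&97&140\\\hline
\end{tabular}
\end{center}

\subsection{Counting invariants of jets with isotropy}

For a closed subgroup $K\subset SO(4)$, let $\Sigma_{m,K}$ consist of the jets in $\Sigma_m$ whose normal form $u\in\N_m$ has stabilizer conjugate to $K$. Together with the flat orbit, these sets partition $\SD^\infty_c$.

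Let $\N_m^{k,K}$ be the fixed set of $K$ in $\N_m^k$. Let $e_k$ be the maximal dimension of an orbit of the centralizer of $K$ on this set, with $e_k=0$ for $k<\mu$. The sequence $e_k\le6$ does not decrease, so it is eventually constant. Write $\chi_{p,q}$ for the character of $(p,q)$.

\begin{theorem}\label{Iso}
The Poincar\'e function of a nonempty stratum $\Sigma_{m,K}$ is
$$
P_{m,K}(z)=\sum_{k\ge\mu}\bigl(\dim\Hh_k^K-e_k+e_{k-1}\bigr)z^k-z^\mu-(\dim T^K)\,z^{\mu+1}.
$$
Here $\sum_{k\ge2}(\dim\Hh_k^K)\,z^k$ is the mean over $\gamma\in K$ of
$$
\frac{\chi_{2,2}-z^2\chi_{0,4}-z^{-1}\chi_{1,1}}{\det(1-z\gamma)}+(z+z^{-1})\chi_{1,1}+1+\chi_{2,0}+\chi_{0,2}.
$$
In particular, $P_{m,K}$ is rational and all its poles are roots of unity.
\end{theorem}

\begin{proof}
For $u_\mu\in\Hh_\mu^K\setminus0$, the surjection $\psi(u_\mu)$ is $K$-equivariant, so it maps $\Hh_{\mu+1}^K$ onto $(T^*)^K$. Thus $\N_m^{k,K}$ is an analytic vector bundle over a sphere. Its dimension is $\sum_{j=\mu}^k\dim\Hh_j^K-1$, reduced by $\dim T^K$ if $k>\mu$. It is connected, or has two components exchanged by $u\mapsto-u$.

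Take $u\in\N_m$ with stabilizer $K$. A descending chain of compact Lie groups stabilizes, so for large $k$ the truncation of $u$ also has stabilizer $K$. Put $V=\bigoplus_{j\le k}\Hh_j$ for such $k$. A point $v\in V^K$ then has stabilizer $K$ if and only if the values at $v$ of the covariants $V\to V$ span $V^K$. This is a maximal rank condition. It holds at the truncations of $\pm u$, and so on an open dense subset of $\N_m^{k,K}$.

Extending by zeros and truncating, we conclude that for every $k\ge\mu$ the $k$-jets of $\Sigma_{m,K}$ contain an open dense subset of $\N_m^{k,K}$. Hence $s_k$ is the dimension of the image of $\N_m^{k,K}$ in $\N_m^k/SO(4)$. The fiber of this map through $v$ is the fixed set of $K$ in the orbit of $v$. Its tangent space at $v$ is $(\so(4)\cdot v)^K=\so(4)^K\cdot v$. Therefore $s_k=\dim\N_m^{k,K}-e_k$, which is the first formula.

The second formula follows by summing \eqref{chi} and removing the terms with $k\le1$. The mean of $\chi_{p,q}/\det(1-z\gamma)$ is the Hilbert series of a finitely generated module of covariants of $K$. So it is rational, with denominator of the form $\prod(1-z^{d_i})$.
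\end{proof}

For $m=0$, Lemma \ref{Rep} gives the following examples:
\begin{align*}
K=\{\pm1\}:&\qquad P_{0,K}=\frac{z^2(5+26z^2-7z^4)}{(1-z^2)^3}-4z^2-3z^4,\\
K=SO(2)\times SO(2):&\qquad P_{0,K}=\frac{3z^4}{1-z^2},\\
K=Sp(1)_-:&\qquad P_{0,K}=z^2+5z^4 .
\end{align*}
These strata have infinite codimension. The first two have a pole at $z=-1$, which cannot occur on the strata treated in \cite[\S1]{K2}.

\section{Sharpness of the separation theorem}\label{S4}

Theorem \ref{Main} differs from the generic Lie--Tresse theorem in four ways. It depends on $m$, it uses an operator of second order, it uses a radical, and it assumes definite signature. None of these can be avoided. We give the space of infinite jets the projective limit topology.

\begin{prop}\label{Sharp}
\begin{enumerate}
\item Every continuous $G$-invariant function on $\bigcup_m\U_m$ is constant.
\item No algebra generated by finitely many differential invariants and by invariant derivations, all smooth on $\U_0$, separates the orbits in $\U_0$.
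\item There are two orbits in $\U_0$ that are not separated by any rational invariant regular on both.
\item In neutral signature there are two inequivalent self-dual jets, with $W\ne0$ at the base point, on which all continuous invariants agree.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The mechanism is the one known for infinite-dimensional projective space \cite{GF}. Write $I(u)$ for the value of the function on $[g_u]$, and take $u,u'\ne0$ and $\epsilon>0$. By continuity there is $k$ such that changing $u$ or $u'$ in degrees above $k$ changes $I$ by less than $\epsilon$. Fix $0\ne v\in\Hh_{k+1}$. By a dilation,
$$
(u_2,\dots,u_k,\lambda^{-k-1}v,0,\dots)\ \sim\ (\lambda^2u_2,\dots,\lambda^ku_k,v,0,\dots).
$$
The right-hand side tends to $v$ as $\lambda\to0$. So $|I(u)-I(v)|\le\epsilon$. Likewise $|I(u')-I(v)|\le\epsilon$, and hence $I(u)=I(u')$.

(2) At a jet fixed by $x\mapsto-x$, an invariant derivation defines an invariant tangent vector, which must be zero. So on such jets the values of the algebra are determined by those of the generators. Let the generators have order at most $k$, and choose an even $j>\max(k,2)$. Take $u=(u_2,0,\dots)\in\N_0$ and $u'=u+u_j$ with $0\ne u_j\in\Hh_j$. The jets $[g_u]$ and $[g_{u'}]$ are fixed by $x\mapsto-x$ and agree to order $k$. They are inequivalent by Theorem \ref{NF}.

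(3) On a neighborhood of $0\in\mathbb C^2$ consider the complex space forms
$$
g_\kappa=\frac{(1+\kappa|z|^2)\,|dz|^2-\kappa\,|\bar z\cdot dz|^2}{(1+\kappa|z|^2)^2}.
$$
They are self-dual, and the spectrum of $W_+(0)$ is a fixed nonzero multiple of $(2\kappa,-\kappa,-\kappa)$. The sign of $\op{Tr}W_+^3$ shows that $[g_1]$ and $[g_{-1}]$ are inequivalent. Every finite jet of $g_\kappa$ at $0$ is polynomial in $\kappa$. So a rational invariant regular at $\kappa=\pm1$ restricts to a rational function of $\kappa$. The structures with $\kappa>0$ are all equivalent by dilations, so this function is constant.

(4) Consider the following metrics, which are of the Pleba\'nski--Robinson form used in \cite{KS1}:
$$
g_c=dt\,dx+dz\,dy+p\,dt^2,\qquad p=y^2(1+cx).
$$
Up to symmetries, the only nonzero curvature components are $R_{titj}=-\frac12p_{ij}$ with $i,j\in\{x,y\}$, and $p_{xx}=0$. Choose the orientation for which the null form $\alpha=dt\we dy$ is self-dual. The self-dual part $\beta$ of $dt\we dx$ is orthogonal to $\alpha$ and independent of it. Hence $W_-=0$, and $W_+$ is a nonzero constant multiple of
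$$
p_{yy}\,\alpha^2+2p_{xy}\,\alpha\beta=2(1+cx)\,\alpha^2+4cy\,\alpha\beta .
$$
For $c=0$ this has rank $1$ identically. For $c=1$ it has a $2\times2$ minor with nonzero Taylor series. So the jets of $[g_0]$ and $[g_1]$ at the origin are inequivalent. However, for $c\ne0$ the map $(t,x,y,z)\mapsto(t/c,cx,cy,z/c)$ pulls $g_1$ back to $g_c$, and $g_c\to g_0$ as $c\to0$.
\end{proof}

\begin{rk}
For generic orbits, the radicals that arise from moving frames can be eliminated \cite{KL,K3}. By part (3) this is not possible on singular orbits: rational invariants do not distinguish the complex projective plane from the complex hyperbolic plane.
\end{rk}

\end{document}
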